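# The Phase Diagram of the Mean Field Quantum Random-Cluster Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Curie–Weiss model is the case $q=2$ of a random-cluster model on the product of a complete graph and a circle. We determine the phase diagram of this model for every real $q>0$. The longest cluster concentrates exponentially around the solutions of a variational problem, which we solve. For $q\le 2$ the transition is continuous and the critical curve is explicit; for $1\le q\le2$ this proves a conjecture of Grimmett. For $q>2$ there is a single transition, and it is of first order. We also obtain the free energy, the critical exponent and stability estimates.

## 1. Introduction

The simplest dependent percolation model with a phase transition is the random-cluster model on the complete graph. Edges between $N$ vertices appear at rate $q\beta/N$, and a configuration with $k$ clusters is weighted by $q^k$. Bollobás, Grimmett and Janson [5] showed that the density of the largest cluster converges to a root of
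$$
\theta=\frac{e^{q\beta\theta}-1}{e^{q\beta\theta}+q-1}.
$$
For $0<q\le2$ the density leaves zero continuously at $\beta=1$. For $q>2$ it jumps at a smaller value of $\beta$. The case $q=2$ is the Curie–Weiss model.

This paper treats the quantum version. Each vertex becomes a circle of circumference $\beta$, which is cut at rate $\lambda$, and edges become bridges between circles. For $q=2$ this is the representation [1] of the Curie–Weiss model in a transverse field of strength $\lambda$. The order parameter is now a function on the circle. For non-integer $q$ there is no underlying spin system, and for $q<1$ the FKG inequality is unavailable as well.

We first show that there is essentially one large cluster. Resampling a small block of circles, in the spirit of the cavity method, then gives a mean field equation for its profile. A $2\times2$ transfer matrix shows that this equation is monotone for every $q>0$, which reduces the problem to one dimension.

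Two values of $q$ were understood before. For $q=1$ the critical curve is due to Ioffe and Levit [14]; see also [15], and [7] for the critical window. For $q=2$, Chayes, Crawford, Ioffe and Levit [6] found the critical curve, the exponent and stability bounds, following general work on mean field quantum systems [8, 9]. For $q\ge1$, Grimmett [12] gave upper and lower bounds on the critical bridge intensity which differ by a factor $q$. He conjectured that the upper bound is exact for $q\in[1,2]$. To our knowledge this has remained open for $1<q<2$.

We borrow two devices from classical models. The comparison with a directed graph in Lemma 4.2 comes from Biskup, Chayes and Smith [4]; see [2] for sharp connectivity asymptotics in inhomogeneous graphs, and [16] for an application to the classical random-cluster model. The lower bound in Proposition 4.5 adapts the rank two bound of Bencs, Borbényi and Csikvári [3], which uses the colouring of [5].

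Section 2 sets up the model and Section 3 states the results. Section 4 contains the probabilistic estimates. Sections 5 and 6 solve the variational problem, and Section 7 completes the proof. The uniqueness of the large cluster is proved in the Appendix.

## 2. Stochastic Geometry of the Mean Field Model

Fix $q,\lambda,\beta>0$, and put $r=q-1$ and $\bar q=\max\{q,1/q\}$. We write $\mathbb P(f)$ for expectations and $\mathbb P(f;E)=\mathbb P(f\mathbf 1_E)$. Constants $C$ depend only on $q,\lambda,\beta$.

Take $N$ copies of the circle $\mathbb S_\beta$. Under $\mathbb P_N$, each circle carries a Poisson process of *cuts* of rate $\lambda$, and each pair of circles carries a Poisson process of *bridges* of rate $q/N$, all independent. A bridge at time $t$ joins the two points with time coordinate $t$. The cuts divide the circles into half-open *intervals*, and the bridges group the intervals into *clusters*. A circle without cuts is a single interval, called *intact*. It is *bare* if it also has no bridges. With $k$ the number of clusters, set
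$$
Z_N=\mathbb P_N(q^k),\qquad d\Phi_N=Z_N^{-1}q^k\,d\mathbb P_N .
$$
An event holds *with overwhelming probability* (w.o.p.) if its $\Phi_N$-probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

A set $A$ of intervals has cardinality $\#A$, total length $|A|$ and *profile*
$$
\theta_A(t)=N^{-1}\#\{I\in A:t\in I\}.
$$
Let $\theta_N$ be the profile of the longest cluster. Profiles lie in the set $\mathcal X$ of measurable functions $\mathbb S_\beta\to[0,1]$. We write $\theta[I]=\int_I\theta$, and use $(\cdot,\cdot)$ and $\|\cdot\|$ for $L_2(\mathbb S_\beta)$.

We next define the one-circle measures. Let $\mathbb P$ be the law of the cuts on one circle, and $I_t$ the interval containing $t$. For bounded $\theta\ge0$ put
$$
W(\theta)=\mathbb P\Big(\prod_I\big(r+e^{q\theta[I]}\big)\Big),\qquad
d\mathbb Q_\theta=\frac1{W(\theta)}\prod_I\big(r+e^{q\theta[I]}\big)\,d\mathbb P,
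$$
$$
\mathsf M\theta(t)=\mathbb Q_\theta\Big(1-\frac{q}{r+e^{q\theta[I_t]}}\Big),\qquad
\Lambda(\theta)=\int_0^1(\mathsf M(s\theta),\theta)\,ds .
$$
The gradient of $\log W$ is $1+r\mathsf M\theta$. Hence
$$
\log W(\theta)=\log W(0)+\textstyle\int\theta+r\Lambda(\theta),\tag{2.1}
$$
and $\mathsf M$ is the gradient of $\Lambda$ (for $q=1$, by continuity in $q$). Two properties will be used repeatedly.

*1) Stochastic domination.* Adding a cut or a bridge multiplies $q^k$ by at most $\bar q$. A finite point process whose Papangelou intensity is at most that of a Poisson process is dominated by it [10]. So $\Phi_N$ is dominated by the Poisson process with both rates multiplied by $\bar q$. Consequently there are $K,\alpha>0$, and for each $\gamma\in\{1,\frac12,\frac13,\dots\}$ a partition of $\mathbb S_\beta$ into equal *cells*, such that w.o.p.:

- (R1) there are at most $KN$ intervals;
- (R2) at least $2\alpha N$ circles are bare;
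- (R3) at most $\gamma N$ cuts have their time in any one cell.

For (R2), condition the Poisson process on its number of points and use the bounded differences inequality.

Under (R3), every profile oscillates by at most $\gamma$ on each cell. Let $\mathcal N_\gamma$ be the finite set of functions that are constant on cells, with values in $\{\gamma,2\gamma,\dots,1\}$. Then every profile has an *envelope* $\vartheta\in\mathcal N_\gamma$, with $\theta_A\le\vartheta\le\theta_A+2\gamma$.

*2) Regularity.* On $[0,\infty)$ the function $\log(r+e^z)$ is $\bar q$-Lipschitz. So $|\log d\mathbb Q_\theta/d\mathbb Q_{\theta'}|\le C\|\theta-\theta'\|_1$, and for $\theta,\theta'\in\mathcal X$,
$$
\|\mathsf M\theta-\mathsf M\theta'\|_{\sup}\le C\|\theta-\theta'\|_1,\qquad|\mathsf M\theta(t)-\mathsf M\theta(s)|\le C|t-s|.\tag{2.2}
$$
The second bound holds because $I_t=I_s$ unless there is a cut between $s$ and $t$.

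## 3. Main Results

Consider the variational problem
$$
\sup_{\theta\in\mathcal X}\mathfrak G(\theta),\qquad \mathfrak G(\theta)=\Lambda(\theta)-\tfrac12\|\theta\|^2.\tag{3.1}
$$
For a constant $x\ge0$, the function $\mathsf M(x\mathbf 1)$ is a constant $M(x)<1$, given explicitly in (6.1). Thus
$$
\mathfrak G(x\mathbf 1)=\beta\mathfrak g(x),\qquad \mathfrak g(x)=\int_0^x(M(s)-s)\,ds .
$$
Let $\Theta\subset[0,1)$ be the set of maximizers of $\mathfrak g$ on $[0,\infty)$.

**Theorem 3.1.** *Let $q,\lambda,\beta>0$. For every $\varepsilon>0$, with overwhelming probability,*
$$
\min_{x\in\Theta}\|\theta_N-x\mathbf 1\|_{\sup}\le\varepsilon,
$$
*and every cluster but the longest has length at most $\varepsilon N$. Moreover,*
$$
\lim_{N\to\infty}\frac1N\log Z_N=p_0+r\max\mathfrak G,\qquad p_0=\log W(0)-\frac{r\beta}2 .
$$

To describe $\Theta$, define
$$
\mathfrak f^0_q=M'(0)=\frac{2(e^{\lambda q\beta}-1)+(q-2)\lambda q\beta}{\lambda q\,(e^{\lambda q\beta}+q-1)},\qquad
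\mathfrak f_q=\sup_{x>0}\frac2{x^2}\int_0^xM(s)\,ds .\tag{3.2}
$$

**Theorem 3.2.** *For all $q,\lambda,\beta>0$, the maximizers of (3.1) are the constants $x\mathbf 1$ with $x\in\Theta$. Write $\theta^*$ for the largest root of $M(x)=x$.*

1. *If $0<q\le2$, then $\mathfrak f_q=\mathfrak f_q^0$. For $\mathfrak f_q\le1$ we have $\Theta=\{0\}$. For $\mathfrak f_q>1$ we have $\Theta=\{\theta^*\}$, and $\theta^*$ is the only positive root.*
2. *If $q>2$, then $\mathfrak f_q>\mathfrak f_q^0$. The set $\Theta$ equals $\{0\}$, $\{0,\theta^*\}$ or $\{\theta^*\}$ according as $\mathfrak f_q<1$, $\mathfrak f_q=1$ or $\mathfrak f_q>1$. On $\{\mathfrak f_q\ge1\}$ the root $\theta^*$ is continuous and strictly positive, so the transition is of first order.*

*Except when $q\le2$ and $\mathfrak f_q=1$, there is $c=c(q,\lambda,\beta)>0$ such that*
$$
\max\mathfrak G-\mathfrak G(\theta)\ge c\min_{x\in\Theta}\|\theta-x\mathbf 1\|^2\qquad(\theta\in\mathcal X).\tag{3.3}
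$$
*Finally, let $q<2$. As $(\lambda,\beta)$ tends to a point of the critical curve with $\mathfrak f_q>1$,*
$$
\theta^*=\frac{2(\mathfrak f_q-1)}{(2-q)\,\mathbb Q_0(|I_0|^2)}\,(1+o(1)).\tag{3.4}
$$

Bridges of rate $J/N$ reduce to our normalization when time is multiplied by $s=J/q$. This replaces $(\lambda,\beta)$ by $(\lambda/s,s\beta)$, the function $M(x)$ by $M(sx)$, and $\mathfrak f_q$ by $s\mathfrak f_q$. We obtain the following.

**Corollary 3.3.** *With bridges of rate $J/N$, the threshold for a giant cluster is $J_c=q/\mathfrak f_q$. For $\lambda=1$ and every $0<q\le2$,*
$$
J_c=q^2\,\frac{e^{\beta q}+q-1}{2e^{\beta q}-2+\beta q(q-2)} .
$$
*For every $q>2$ the threshold is strictly smaller than this expression.*

For $q\in[1,2]$ this is the formula conjectured in [12].

*Remark 1.* For $q=2$, (3.1) is the dual problem of [6] restricted to $\mathcal X$. Formula (6.1) gives $M(x)=x\tanh(\beta E)/E$ with $E=\sqrt{\lambda^2+x^2}$. This recovers the curve $\tanh(\lambda\beta)=\lambda$ and the exponent $1/2$ of [6]. By (3.4), the exponent is $1$ for every $q<2$.

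*Remark 2.* The supremum norm stability in [6] can also be sharpened. There $\Lambda(g)=\log\mu(e^{(g,\sigma)})$ for a $\pm1$-valued path $\sigma$, and the primal functional is $\mathcal G(m)=\frac12\|m\|^2-\Lambda^*(m)$. Let $\bar m$ be the maximizer closest to $m$ in $L_2$, and let $D=\mathcal G(\bar m)-\mathcal G(m)$. Off the critical curve, [6] gives $D\ge c\|m-\bar m\|^2$, and a bound of the form $e^{-c/\delta}$ in terms of the uniform distance $\delta$ to the maximizers.

Since $\nabla\Lambda(\bar m)=\bar m$, Hoeffding's lemma gives $\Lambda(\bar m+g)\le\Lambda(\bar m)+(g,\bar m)+\frac12\|g\|_1^2$. Taking Legendre transforms yields $2D\ge\|m-\bar m\|_{\sup}^2-\|m-\bar m\|^2$. Hence $D\ge\delta^2/(2+c^{-1})$. Constant perturbations show that the exponent $2$ is optimal.

*Remark 3.* We do not determine the sizes of the smaller clusters beyond $o(N)$, nor the relative weights of the two phases when $q>2$ and $\mathfrak f_q=1$.

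## 4. Large Deviations for the Longest Cluster

Call a cluster *long* if its length exceeds $L$, and *short* otherwise. Let $\mathcal A$ be the set of intervals in long clusters. We write $o_L(1)$ for quantities that tend to $0$ as $L\to\infty$, uniformly in $N$. The following is proved in the Appendix.

**Proposition 4.1.** *For every $\delta>0$ and all sufficiently large $L$, w.o.p. the long clusters other than the longest have total length at most $\delta N$. This also holds, with uniform constants, if only $N'\in[N/2,N]$ circles are present and the bridge rate is still $q/N$.*

Given the cuts, the number of bridges between distinct intervals $I,I'$ is Poisson under $\mathbb P_N$. Its mean is $w(I,I')=q|I\cap I'|/N$, where the intersection is taken in time. Use the same formula for $I=I'$. For a set $A$ of intervals and $I\in A$, put
$$
d(I)=\sum_{I'\in A}w(I,I')=q\theta_A[I].
$$
Let $k(A)$ be the number of clusters formed by the bridges inside $A$.

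**Lemma 4.2.** *Condition $\mathbb P_N$ on the cuts, and use only the bridges inside $A$.*

*(a) For $R\subset A$, the probability that every interval of $A$ is joined to $R$ is at most $\prod_{I\in A\setminus R}(1-e^{-d(I)})$.*

*(b) Let $n=\#A$, and suppose $w(I,I')\le p\,d(I)$ for all $I,I'\in A$. For every integer $m\ge2np(1+\log n)$, the probability that $k(A)\le m$ is at least $\frac12(n+1)^{-m}\prod_{I\in A}(1-e^{-d(I)})$.*

*Proof.* For each ordered pair $(I,I')$, including $I=I'$, draw independently a Poisson$(w(I,I'))$ number of arrows from $I$ to $I'$. An exploration started from $R$ examines each pair in one direction only. So the probability in (a) equals the probability that every interval has a directed path to $R$. This requires every interval outside $R$ to emit an arrow, which gives (a).

For (b), condition on every interval emitting an arrow, and keep one arrow from each, chosen uniformly. We get a random map with independent values, each value having probability at most $p$. A given interval lies on a cycle of length $j$ with probability at most $p$. The mean number of cycles is therefore at most $np\sum_{j\le n}1/j\le m/2$. So with probability at least $\frac12$, some set $R$ with $\#R\le m$ meets every cycle, and then every interval has a directed path to $R$. There are at most $(n+1)^m$ such sets. Apply the identity of the first paragraph to the most likely one. ∎

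We apply (a) as follows. Suppose (R1) holds and all clusters of $A$ are long. Let $R$ consist of the longest interval of each cluster. In a cluster of $j$ intervals, the chosen one satisfies $|I|^{-1}\le j/L\le e^{j/L}$. Thus
$$
\#R\le\beta N/L,\qquad\prod_{I\in R}|I|^{-1}\le e^{KN/L}.
$$
Call any set with these two properties a *root set*. There are at most $e^{o_L(1)N}$ root sets. For fixed $v>0$ we have $1-e^{-v|I|}\ge v|I|/(1+v\beta)$, so every root set satisfies
$$
\prod_{I\in R}\big(1-e^{-v|I|}\big)^{-1}\le e^{o_L(1)N}.\tag{4.1}
$$

### The mean field equation

Add to the circles independent Poisson *marks* of rate $b\in(0,1]$, which do not affect the weights. They will serve to exclude the zero solution. Let $\psi_N$ be the profile of the union of the clusters that contain a mark. Define
$$
\mathsf M_b(\theta,\psi)(t)=1-\mathbb Q_\theta\Big(\frac{q\,e^{-b|I_t|-(\psi-\theta)^+[I_t]}}{r+e^{q\theta[I_t]}}\Big).
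$$
As in (2.2), this map is $C$-Lipschitz from $\mathcal X^2$ with the $L_1$ norm to the supremum norm.

**Proposition 4.3.** *For all $b,\varepsilon\in(0,1]$, w.o.p. $\|\psi_N-\mathsf M_b(\theta_N,\psi_N)\|_1\le\varepsilon$.*

*Proof.* It suffices to obtain the bound $C\varepsilon$. We choose $\delta\le\varepsilon$ small, then $L\ge1$ as in Proposition 4.1, then $\eta\le\min\{\delta/L,\frac12\}$ small. Call the first $n=\lfloor\eta N\rfloor$ circles the *block*. Let $\omega$ be the whole configuration and $\omega^\circ$ its restriction to the remaining circles.

Let $\mathcal C$ be the longest cluster of $\omega^\circ$ if that cluster is marked, and $\mathcal C=\emptyset$ otherwise. Let $\theta^\circ\le\psi^\circ$ be the profiles of $\mathcal C$ and of the marked clusters of $\omega^\circ$. Call $\omega^\circ$ *good* if its long clusters other than $\mathcal C$ have total length at most $2\delta N$.

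*Step 1: $\omega^\circ$ is good w.o.p.* Under the random-cluster measure on $N-n$ circles this follows from Proposition 4.1, since a cluster longer than $\delta N$ is unmarked with probability at most $e^{-b\delta N}$. The exponential rate does not depend on $\eta$. Now $|k(\omega)-k(\omega^\circ)|$ is at most $n$ plus the number of cuts and bridges touching the block. So the law of $\omega^\circ$ under $\Phi_N$ has density at most $e^{Cn}$ with respect to that measure. Take $\eta$ small.

*Step 2: the conditional law of the block.* Fix a good $\omega^\circ$. A bridge touching the block has type 1 if it ends in $\mathcal C$, type 2 if it ends in another cluster of $\omega^\circ$, and type 3 if both ends are in the block. Call it *exceptional* if it has type 3, or if it has type 2 and ends in a cluster that is long or receives another type 2 bridge. Let $X$ be the number of exceptional bridges, and put
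$$
k_0=\#\{\text{block intervals without a type 1 bridge}\}-\#\{\text{type 2 bridges}\}.
$$
Add the type 1 bridges first and the exceptional ones last. Each unexceptional type 2 bridge lowers $k$ by exactly one, so
$$
|k(\omega)-k(\omega^\circ)-k_0|\le X.
$$

Let $\tilde{\mathbb P}$ be $\mathbb P_N(\cdot\mid\omega^\circ)$ tilted by $q^{k_0}$. Summing over type 1 bridges gives an interval $I$ the weight $1+re^{-q\theta^\circ[I]}$. Under $\tilde{\mathbb P}$, therefore:

- the block circles, with their marks and their bridges of types 1 and 2, are i.i.d.;
- the cuts on each have law $\mathbb Q_{\theta^\circ}$, and given the cuts, $I$ has no type 1 bridge with probability $q/(r+e^{q\theta^\circ[I]})$;
- the bridges of types 2 and 3 are independent Poisson processes of rates $1/N$ and $q/N$.

A cluster $S\ne\mathcal C$ receives a Poisson number of type 2 bridges, with mean $\mu_S=n|S|/N$. These means sum to at most $2\delta n$ over long clusters. A short cluster has $\mu_S\le\delta$, and contributes a factor at most $1+C_s\mu_S^2$ to $\tilde{\mathbb P}(e^{sX})$. Also $\sum_S\mu_S\le\beta n$, and the mean number of type 3 bridges is at most $q\beta\delta n$. Hence $\tilde{\mathbb P}(e^{sX})\le e^{C_s\delta n}$ for each $s>0$. By the Cauchy–Schwarz and Jensen inequalities, every event $E$ satisfies
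$$
\Phi_N(E\mid\omega^\circ)\le\frac{\tilde{\mathbb P}(\bar q^{X};E)}{\tilde{\mathbb P}(\bar q^{-X})}\le e^{C\delta n}\,\tilde{\mathbb P}(E)^{1/2}.\tag{4.2}
$$

*Step 3: concentration.* Suppose $\hat F$ is an average of $n$ functions in $\mathcal X$ with mean $F$, sampled either i.i.d. or without replacement. Hoeffding's inequality [13] at each $t$, followed by Fubini's theorem and Markov's inequality, gives
$$
\Pr\big(\|\hat F-F\|_1>(\beta+1)\varepsilon\big)\le2\beta\varepsilon^{-1}e^{-2\varepsilon^2n}.\tag{4.3}
$$
Call a block interval *directly marked* if it carries a mark, a type 1 bridge, or a type 2 bridge to a marked cluster of $\omega^\circ$. Let $\hat\chi$ be the profile of these intervals, normalized by $n$. Its $\tilde{\mathbb P}$-mean is $\mathsf M_b(\theta^\circ,\psi^\circ)$. Each of the statements
$$
\|\hat\chi-\mathsf M_b(\theta^\circ,\psi^\circ)\|_1\le(\beta+1)\varepsilon,\qquad X\le\varepsilon n,\qquad\#\{\text{type 2 bridges}\}\le2\beta n
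$$
fails with $\tilde{\mathbb P}$-probability at most $e^{-c(\varepsilon)n}$, uniformly in small $\delta$. By (4.2), all three hold w.o.p. once $\delta$ is small enough.

*Step 4: comparison.* Let $\hat\psi$ be the profile, normalized by $n$, of the block intervals in marked clusters of $\omega$. Such an interval is either directly marked or carries an exceptional bridge. So $\|\hat\psi-\hat\chi\|_1\le2\beta\varepsilon$. The circles are exchangeable, so (4.3) also gives $\|\hat\psi-\psi_N\|_1\le(\beta+1)\varepsilon$ w.o.p.

The block and the clusters $S\neq\mathcal C$ that it touches have total length at most $\beta n+2\delta N+2\beta nL\le C\delta N$. Hence $\|\psi_N-\psi^\circ\|_1\le C\delta$. For the same reason, $\mathcal C$ gains length at most $C\delta N$ in $\omega$, and every other cluster of $\omega$ has length at most $C\delta N$. Hence also $\|\theta_N-\theta^\circ\|_1\le C\delta$. The Lipschitz property of $\mathsf M_b$ completes the proof. ∎

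**Corollary 4.4.** *(a) For every $\varepsilon>0$, w.o.p. $\theta_N$ is within $L_1$-distance $\varepsilon$ of a solution of $\theta=\mathsf M\theta$.*

*(b) If $\mathbb Q_0(|I_0|)>1$, there is $\varepsilon_0>0$ such that w.o.p. $\|\theta_N\|_1>\varepsilon_0$.*

*Proof.* Take $\delta,L$ as in Proposition 4.1. W.o.p. there are at most $2b\beta N$ marks, and the longest cluster is marked or has length at most $\delta N$. Then $\|\psi_N-\theta_N\|_1\le2\delta+2b\beta L$. So for every $\varepsilon>0$ and all sufficiently small $b$,
$$
\|\psi_N-\theta_N\|_1\le\varepsilon\quad\text{w.o.p.}\tag{4.4}
$$

(a) We have $|\mathsf M_b(\theta,\psi)-\mathsf M\theta|\le b\beta+\|\psi-\theta\|_1$. By Proposition 4.3 and (4.4), $\|\theta_N-\mathsf M\theta_N\|_1$ is w.o.p. below any given positive number. By (2.2) and the Arzelà–Ascoli theorem, any sequence in $\mathcal X$ along which $\|\theta-\mathsf M\theta\|_1\to0$ has a subsequence converging in $L_1$ to a solution.

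(b) Choose $s_0>0$ such that $\mathbb Q_0(1-e^{-s|I_0|})\ge s$ on $[0,s_0]$. Suppose $\|\psi-\mathsf M_b(0,\psi)\|_1\le b/2$. Put $\psi'=\mathsf M_b(0,\psi)$ and $s=\inf\psi'$. Then $\|\psi'-\mathsf M_b(0,\psi')\|_{\sup}\le b/2$, so
$$
s\ge\mathbb Q_0\big(1-e^{-(b+s)|I_0|}\big)-b/2 .
$$
This forces $b+s>s_0$, whence $\|\psi\|_1\ge\beta(s_0-b)-b/2$.

Fix $b$ so small that this bound exceeds $\beta s_0/2$ and (4.4) holds with $\varepsilon=\beta s_0/4$. Let $\varepsilon_0<\beta s_0/4$ be small compared with $b$. On $\{\|\theta_N\|_1\le\varepsilon_0\}$, outside an event of exponentially small probability, Proposition 4.3 gives $\|\psi_N-\mathsf M_b(0,\psi_N)\|_1\le b/2$. So $\|\psi_N\|_1>\beta s_0/2$, which contradicts (4.4). ∎

### Selection of the phase

For $q>2$ we must choose among several solutions of the mean field equation.

**Proposition 4.5.** *Let $q>2$. For $\vartheta\in\mathcal N_\gamma$, let $E_\vartheta$ be the event that (R1) holds and $\vartheta$ is an envelope of $\theta_{\mathcal A}$. For fixed $\gamma$ and $L$,*
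$$
\limsup_{N\to\infty}\frac1N\log\Phi_N(E_\vartheta)\le r\Big(\mathfrak G(\vartheta)-\beta\max\mathfrak g\Big)+C\gamma+o_L(1).
$$

*Proof.* Condition on the cuts. Let $A$ be a set of intervals and $B$ its complement. There is no bridge between them with probability $e^{-qN(\theta_A,\theta_B)}$. The total intensity of bridges inside $B$ is $w_B=\frac12qN\|\theta_B\|^2-\frac12q\int\theta_B$.

We first bound $Z_N$ from below. Expanding $(1+r)^k$ gives $q^k=\sum_Ar^{k(B)}$, where $A$ runs over unions of clusters. Now $r>1$, and $k(B)$ is at least $\#B$ minus the number of bridges inside $B$. Therefore
$$
Z_N\ge\mathbb P_N\Big(\sum_Ar^{\#B}\exp\Big\{-qN(\theta_A,\theta_B)-\tfrac12qN(1-r^{-1})\|\theta_B\|^2\Big\}\Big),
$$
where $A$ now runs over all sets of intervals. For real $x,y$,
$$
-qy(1-y)-\tfrac q2(1-r^{-1})(1-y)^2\ \ge\ qxy-x-\tfrac r2(1+x^2),
$$
since the difference of the two sides is $(qy-1-rx)^2/2r$. Apply this with $y=\theta_A(t)$ and a constant $x\ge0$. The sum over $A$ then factorizes, and (2.1) gives
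$$
Z_N\ge\exp\{N(p_0+r\beta\mathfrak g(x))\}.\tag{4.5}
$$

Next we bound the weight of $\{\mathcal A=A\}$ on $E_\vartheta$. Expand the Poisson expectation in $B$, adding bridges one at a time. A bridge contributes $1/q$ unless both its ends are already in the same cluster. While all clusters $S$ are short, bridges of the latter kind have intensity at most $\frac qN\sum_S\#S\,|S|\le qKL$. So the configurations in $B$ with only short clusters have weight at most
$$
q^{\#B}e^{-w_B+w_B/q+qKL}=q^{\#B}e^{-\frac12rN\|\theta_B\|^2+O(L)}.
$$
By Lemma 4.2(a), and (4.1) with $v=q\gamma$, the configurations in $A$ with only long clusters have weight at most
$$
e^{o_L(1)N}\prod_{I\in A}\big(1-e^{-q\vartheta[I]}\big)=e^{o_L(1)N-qN(\vartheta,\theta_A)}\prod_{I\in A}\big(e^{q\vartheta[I]}-1\big).
$$
Multiply these two bounds and the factor $e^{-qN(\theta_A,\theta_B)}$. Replacing $\theta_A$ by $\vartheta$ in the exponents costs $e^{C\gamma N}$ and leaves the exponent $-N(\int\vartheta+\frac r2\|\vartheta\|^2+\frac{r\beta}2)$. Summing $q^{\#B}\prod_{I\in A}(e^{q\vartheta[I]}-1)$ over all $A$ and averaging over the cuts gives $W(\vartheta)^N$. By (2.1),
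$$
\mathbb P_N(q^k;E_\vartheta)\le\exp\{N(p_0+r\mathfrak G(\vartheta)+C\gamma+o_L(1))+O(L)\}.
$$
Divide by (4.5). ∎

## 5. Monotonicity and Reduction to a One Dimensional Variational Problem

Put $h=q\theta$. To an arc $[s,t]$ associate the solution $U$ at time $t$ of $\dot U=U\mathsf A(h(\cdot))$, $U(s)=\mathrm{Id}$, where
$$
\mathsf A(h)=\begin{pmatrix}\lambda+h&\lambda r\\ \lambda&\lambda r\end{pmatrix}
=h\begin{pmatrix}1&0\\0&0\end{pmatrix}+\lambda\begin{pmatrix}1\\1\end{pmatrix}\begin{pmatrix}1&r\end{pmatrix}.
$$
Expanding in $\lambda$ gives
$$
U=\begin{pmatrix}a&rb\\c&1+rd\end{pmatrix},\qquad a\ge1,\quad b,c,d\ge0 .
$$
Explicitly, if $n$ ordered cuts divide the arc into $I_0,\dots,I_n$, then
$$
a=e^{h[s,t]}+\sum_{n\ge1}\lambda^n\int e^{h[I_0]+h[I_n]}\prod_{j=1}^{n-1}\big(r+e^{h[I_j]}\big),
$$
the integral being over the positions of the cuts. The series for $b$, $c$, $d$ are the sum over $n\ge1$ with $e^{h[I_n]}$, $e^{h[I_0]}$, or both, omitted.

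For the whole circle, the same expansion gives
$$
V:=e^{\lambda\beta}W(\theta)=\operatorname{tr}U+q-2 .\tag{5.1}
$$
The constant $q-2$ corrects the weight of the configuration without cuts.

**Lemma 5.1.** *For every $q>0$, the derivative of $\mathsf M$ at a bounded $\theta\ge0$ is an integral operator with a symmetric kernel $\mathcal K_\theta(s,t)\ge q^2V^{-2}$. The map $\theta\mapsto\mathcal K_\theta$ is continuous from $(\mathcal X,\|\cdot\|_1)$ to the supremum norm.*

*Proof.* Assume $r\ne0$; the case $r=0$ follows by continuity in $q$. For a single arc, put $p=ad-bc$ and $\Delta=\det U$. Then
$$
\Delta=a+rp=e^{h[s,t]+\lambda q(t-s)} .
$$
We claim that $p\ge0$. Compare the series for $a$ with the expansion of $\Delta$ in $\lambda$. If $r>0$, then $r+e^z\le qe^z$ for $z\ge0$ and $q^{n-1}\le q^n$, so $a\le\Delta$. If $r<0$, all three inequalities are reversed. In both cases $p=(\Delta-a)/r\ge0$.

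Now let $U,U'$ belong to the two arcs between $s$ and $t$. The derivatives of $V$ in $h(s)$ and $h(t)$ are $aa'+rbc'$ and $aa'+rb'c$. The mixed derivative is $aa'$. Also
$$
V=aa'+rbc'+rb'c+(1+rd)(1+rd')+r-1 .
$$
By (2.1), the Hessian of $\log V$ in $\theta$ is $r\mathcal K_\theta$. Hence
$$
\begin{aligned}
q^{-2}V^2\,\mathcal K_\theta(s,t)&=aa'(1+d+d')+r\,(ad\,a'd'-bc\,b'c')\\
&=aa'+a'p+bc\,\Delta'+a'd'\Delta\ \ge\ 1 .
\end{aligned}
$$
Symmetry and continuity follow from the first line and the series. ∎

**Lemma 5.2.** *(a) The supremum in (3.1) is attained, and every maximizer is constant. Every maximizing sequence has a subsequence converging in $L_2$ to a maximizer.*

*(b) If $\theta\in\mathcal X$ is a nonzero solution of $\theta=\mathsf M\theta$, then $\min\theta>0$, $M(\min\theta)\le\min\theta$ and $M(\max\theta)\ge\max\theta$.*

*Proof.* (a) The set $\mathcal X$ is weakly compact in $L_2$, and $\Lambda$ is weakly continuous on it by bounded convergence. So a weak limit of a maximizing sequence is a maximizer. The norms must then converge too, and the convergence is strong.

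Let $\theta$ be a maximizer and $\theta'$ a rotation of it. Put $u=(\theta-\theta')^+$ and $v=(\theta'-\theta)^+$. Since $(u,v)=0$,
$$
0\ge\mathfrak G(\theta\vee\theta')+\mathfrak G(\theta\wedge\theta')-\mathfrak G(\theta)-\mathfrak G(\theta')
=\int_0^1\!\!\int_0^1\big(u,\mathcal K_{\theta\wedge\theta'+xu+yv}\,v\big)\,dx\,dy .
$$
By Lemma 5.1, $u$ or $v$ vanishes. They have the same integral, so $\theta=\theta'$. Thus $\theta$ is constant.

(b) A solution is continuous by (2.2). By Lemma 5.1, $\mathsf M$ is order preserving, and it maps nonzero elements of $\mathcal X$ to strictly positive functions. Apply $\mathsf M$ to $\min\theta\le\theta\le\max\theta$. ∎

## 6. Analysis and Stability of the One-Dimensional Problem

Let $h=qx$ be constant. Put
$$
\kappa=2-q,\qquad\tau=\lambda q+h,\qquad g=h+\kappa\lambda,\qquad\rho=\sqrt{\tau^2-4\lambda rh}=\sqrt{g^2+4\lambda^2r}.
$$
The eigenvalues of $\mathsf A=\mathsf A(h)$ are $(\tau\pm\rho)/2$. Define
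$$
G(t)=\frac2\rho\,e^{\tau t/2}\sinh\frac{\rho t}2,\qquad D=\operatorname{tr}e^{\beta\mathsf A}=2e^{\tau\beta/2}\cosh\frac{\rho\beta}2,\qquad u=(e^{\beta\mathsf A})_{11}.
$$
Dots will denote derivatives in $t$, and primes on functions of $h$ derivatives in $h$. We have $V=D-\kappa$ and $D'=\beta u>0$. By (2.1), $qu/V=1+rM(x)$.

The Cayley–Hamilton theorem gives $e^{t\mathsf A}=G\mathsf A+(\dot G-\tau G)\mathrm{Id}$, where $\dot G=1+\tau G-\lambda rh\int_0^tG$. So at $t=\beta$ we have $u=\dot G-\lambda rG$ and $D=2\dot G-\tau G$. Substituting, $qu-V=rh\,(G(\beta)+\kappa\lambda\int_0^\beta G)$. Therefore
$$
M(x)=h\,\mathcal R(h),\qquad
\mathcal R(h)=\frac D{D-\kappa}\cdot\frac{\tanh(\beta\rho/2)}\rho\cdot\Big(1+\kappa\lambda\int_0^\beta\frac{G(t)}{G(\beta)}\,dt\Big),\tag{6.1}
$$
for $q=1$ by continuity. Setting $h=0$ gives the formula for $M'(0)$ in (3.2).

We also need the expansion at zero. The density $d\mathbb Q_{x\mathbf 1}/d\mathbb Q_0$ is $1+O(x^2)$ uniformly, because $\log((r+e^z)/q)=z/q+O(z^2)$ and $\sum_I|I|=\beta$. Expanding the integrand in the definition of $\mathsf M$ gives
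$$
M(x)=x\,\mathbb Q_0(|I_0|)+\tfrac12(q-2)\,x^2\,\mathbb Q_0(|I_0|^2)+O(x^3),\tag{6.2}
$$
locally uniformly in $(\lambda,\beta)$. In particular $\mathfrak f_q^0=\mathbb Q_0(|I_0|)$.

**Lemma 6.1.** *If $q\le2$, then $\mathcal R'<0$ on $(0,\infty)$. If $q>2$, then $\mathcal R'>0$ on $(0,h_1]$, where $h_1=(q-2)\lambda$.*

*Proof.* We have $\rho'=g/\rho$. This is positive for $q\le2$, and lies in $(-1,1)$ for $q>2$. The function $\zeta(z)=z\coth z$ has derivative $\zeta_z\in[0,1]$ for $z>0$. Hence
$$
\partial_t\partial_h\log G(t)=\tfrac12\big(1+\rho'\,\zeta_z(\rho t/2)\big)\ge0 .
$$
So $G(t)/G(\beta)$ is nonincreasing in $h$ for each $t\le\beta$.

The three factors in (6.1) are positive, since $M>0$. If $q\le2$, then $\kappa\ge0$, so the first and third are nonincreasing, and the second has negative derivative. If $q>2$ and $h\le h_1$, then $\kappa<0$ and $\rho'\le0$. Now the first has positive derivative and the other two are nondecreasing. ∎

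**Lemma 6.2.** *If $q>2$, then $M(x)=x$ has at most two positive roots, counted with multiplicity.*

*Proof.* Put $\ell(h)=(1+rh/q)/q$. The roots correspond to the positive zeros of
$$
F=\frac u\ell-V=\frac{rhV}{q\ell}\Big(\mathcal R-\frac1q\Big).
$$
Since $V'=\beta u$,
$$
F'=\frac u\ell\,\chi,\qquad\chi=\frac{u'}u-\frac{\ell'}\ell-\beta\ell .
$$

We claim that $\chi$ is concave on $[h_1,\infty)$. Only $u'/u$ needs an argument. Conjugating by $\operatorname{diag}(1,\sqrt r)$ turns $\mathsf A$ into $\frac\tau2+\frac g2\sigma^{(z)}+\lambda\sqrt r\,\sigma^{(x)}$, and leaves $u$ unchanged. By the Lie product formula, $e^{-\tau\beta/2}u$ is a limit of partition functions of ferromagnetic Ising chains with plus boundary conditions, in a field proportional to $g=h-h_1$. The convergence is locally uniform in complex $h$, so derivatives converge too. The GHS inequality [11] states that for ferromagnetic pair interactions and nonnegative fields, the third derivatives of the log-partition function in the fields are nonpositive. Thus $(\log u)'''\le0$ for $h\ge h_1$, as claimed.

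Consequently, if $F'$ is positive at some point of $[h_1,\infty)$, it has at most one zero to the right of that point, and this zero is simple.

Suppose $F(h_1)\ge0$. By Lemma 6.1, $F$ has at most one zero in $(0,h_1]$, and it is simple. Also $F'(h_1)>0$, because $hV/\ell$ is increasing. So beyond $h_1$ the function $F$ first increases and then decreases, and it has at most one more zero, again simple.

Suppose $F(h_1)<0$. By Lemma 6.1 there is no zero in $(0,h_1]$. If $z$ is the first zero, then $F'>0$ somewhere in $(h_1,z)$. By Rolle's theorem, $F$ has at most two zeros in $[z,\infty)$, counted with multiplicity. ∎

*Proof of Theorem 3.2.* The first assertion is Lemma 5.2(a).

Let $q\le2$. By Lemma 6.1, $M(x)/x$ decreases strictly from $\mathfrak f^0_q$ to $0$. This gives (1), and $M'(\theta^*)<1$ when $\mathfrak f_q>1$. It also shows that $\theta^*\to0$ as the critical curve is approached. Then (3.4) follows from (6.2).

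Let $q>2$. By (6.2), $\mathfrak f_q>\mathfrak f_q^0$, so the supremum in (3.2) is attained at some $x>0$. We have $\mathfrak g'(x)=M(x)-x<0$ for $x\ge1$. By Lemma 6.2, $\mathfrak g$ therefore has at most one local maximum in $(0,\infty)$. When it exists, it is the largest root $\theta^*$ and is simple, so $M'(\theta^*)<1$. It is continuous in $(\lambda,\beta)$ by the implicit function theorem. Since $\mathfrak f_q-1=\max_{x>0}2\mathfrak g(x)/x^2$, assertion (2) follows.

It remains to prove (3.3). Outside the excluded case, every $x\in\Theta$ satisfies $M(x)=x$ and $M'(x)<1$. The kernel $\mathcal K_{x\mathbf 1}$ is a positive function of $t-s$ with integral $M'(x)$, so its operator norm on $L_2$ is $M'(x)$. By Lemma 5.1, the Hessian $\mathcal K_\theta-\mathrm{Id}$ is uniformly negative definite for $\theta\in\mathcal X$ in an $L_2$-neighbourhood of $x\mathbf 1$. Taylor's formula gives (3.3) in these neighbourhoods. Outside them, $\max\mathfrak G-\mathfrak G$ is bounded away from zero by Lemma 5.2(a), and $\mathcal X$ is bounded. ∎

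## 7. Conclusion of the Proof of Theorem 3.1

The bound on the other clusters follows from Proposition 4.1. By (R3), it suffices to prove the concentration of $\theta_N$ in $L_1$. Indeed, if $\|\theta_N-x\mathbf 1\|_1$ is less than $\gamma$ times the length of a cell, then $\|\theta_N-x\mathbf 1\|_{\sup}\le2\gamma$.

Let $q\le2$, and let $\theta$ be a nonzero solution of $\theta=\mathsf M\theta$. Since $M(x)/x$ is strictly decreasing, Lemma 5.2(b) gives $\mathfrak f_q>1$ and $\max\theta\le\theta^*\le\min\theta$. So the only solutions are $0$ and, when $\mathfrak f_q>1$, the constant $\theta^*$. Corollary 4.4(a) places $\theta_N$ near one of them. Corollary 4.4(b) excludes $0$ when $\mathfrak f_q>1$.

Let $q>2$ and $\varepsilon>0$. By (3.3), $\max\mathfrak G-\mathfrak G$ is bounded away from zero at $L_1$-distance at least $\varepsilon$ from the maximizers. Take $\gamma\le\varepsilon$ small and then $L$ large. By Proposition 4.5, w.o.p. none of the finitely many events $E_\vartheta$ with $\vartheta$ at such a distance occurs. So $\theta_{\mathcal A}$ is w.o.p. within $(1+2\beta)\varepsilon$ of a maximizer. By Proposition 4.1, $\|\theta_N-\theta_{\mathcal A}\|_1\le\varepsilon$ w.o.p.

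Finally we compute the free energy. Let $Z_{N,s}$ and $\Phi_{N,s}$ refer to bridges of rate $sq/N$, for $0\le s\le1$. Then $Z_{N,0}=W(0)^N$. A new bridge divides $q^k$ by $q$ exactly when it joins two different clusters. Hence
$$
\frac d{ds}\frac1N\log Z_{N,s}=-\frac r2\Big(\beta-\Phi_{N,s}\Big(\sum_S\|\theta_S\|^2\Big)\Big),
$$
where the sum is over clusters. By the rescaling in Section 3, what we have proved applies to $\Phi_{N,s}$, with the maximizers $x(s)$ of
$$
v(s)=\max_{x\ge0}\Big\{\int_0^{sx}M-\frac{sx^2}2\Big\}=\max_{y\ge0}\Big\{\int_0^yM-\frac{y^2}{2s}\Big\}.
$$
The maximizer is unique for all but at most one $s$. By (R3), the profiles of all clusters but the longest are uniformly small. So $\sum_S\|\theta_S\|^2\to\beta x(s)^2$ in probability, and this sum is at most $\beta$.

The function $v$ vanishes for small $s$, is Lipschitz, and satisfies $v'(s)=x(s)^2/2$ almost everywhere. Bounded convergence gives $\frac1N\log Z_N\to p_0+r\beta v(1)$, as required. ∎

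## 8. Appendix

*Proof of Proposition 4.1.* Neither the argument nor its constants change when there are $N'\in[N/2,N]$ circles. Assume $\delta\le1$ and $L\ge\beta$, and put $\varepsilon=\delta/3$. If the conclusion fails, then $\mathcal A$ *splits*: it has a partition into two unions of clusters, each of length at least $\varepsilon N$. To see this, separate the longest cluster if its length is at least $\varepsilon N$, and otherwise collect clusters greedily. We show that w.o.p. $\mathcal A$ does not split.

*Step 1: intact circles.* Put $a=\alpha\varepsilon/4$. We claim that w.o.p. either $|\mathcal A|<\varepsilon N$ or $\mathcal A$ contains at least $aN$ intact circles.

Let $Y$ be the number of intact circles in $\mathcal A$, and $Y_0$ the number of bare circles. Put
$$
p_j=\Phi_N\big(|\mathcal A|\ge\varepsilon N,\ Y=j,\ Y+Y_0\ge2\alpha N\big).
$$
Let $j\le\alpha N$. On this event, the possible bridges from a bare circle to $\mathcal A$ have total intensity at least $q\alpha\varepsilon N$. Adding one divides the weight by $q$ and gives a configuration counted by $p_{j+1}$. Each such configuration arises in at most $j+1$ ways. By the Mecke formula for Poisson processes,
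$$
\alpha\varepsilon N\,p_j\le(j+1)\,p_{j+1}.
$$
Thus $p_j\le p_{j+1}/2$ whenever $j+1\le2aN$. So $p_j\le2^{1-aN}$ for $j\le aN$. Together with (R2), this proves the claim.

*Step 2: the cost of a split.* Fix cuts satisfying (R1) and (R3), with $\gamma$ to be chosen, and let $\mathbb P_N$ now refer to the bridges only. Let $A$ be a set of intervals containing at least $aN$ intact circles, so that $\theta_A\ge a$. Put
$$
\Pi(A)=\prod_{I\in A}\big(1-e^{-d(I)}\big),\qquad d(I)=q\theta_A[I]\ge qa|I| .
$$
We claim that for some $c>0$, all large $L$ and all large $N$,
$$
\mathbb P_N\big(q^{k(A)};\ \text{all clusters of $A$ are long, and $A$ splits}\big)\le e^{-cN}\Pi(A).\tag{8.1}
$$

Fix a root set $R$ and a partition $A=A_1\cup A_2$ with $|A_j|\ge\varepsilon N$. Put $d_j(I)=q\theta_{A_j}[I]$. There is no bridge between $A_1$ and $A_2$ with probability
$$
\prod_{I\in A_1}e^{-d_2(I)/2}\prod_{I\in A_2}e^{-d_1(I)/2}.
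$$
Apply Lemma 4.2(a) in each part, and use $1-e^{-z}=2e^{-z/2}\sinh(z/2)$. The probability that there is no such bridge and every interval is joined to $R$ is then at most
$$
\Pi(A)\prod_{I\in R}\big(1-e^{-d(I)}\big)^{-1}\prod_{j=1,2}\ \prod_{I\in A_j\setminus R}\frac{\sinh(d_j(I)/2)}{\sinh(d(I)/2)} .
$$
By (4.1), the product over $R$ is at most $e^{o_L(1)N}$.

Group the partitions by the envelopes $\vartheta_1,\vartheta_2\in\mathcal N_\gamma$ of their profiles. Within one group, the last double product sums to at most
$$
2^{\#R}\prod_{I\in A\setminus R}\frac{\sinh(q\vartheta_1[I]/2)+\sinh(q\vartheta_2[I]/2)}{\sinh(d(I)/2)} .
$$
Here $\vartheta_1+\vartheta_2\le(1+4\gamma/a)\theta_A$ and $\int\vartheta_j\ge\varepsilon$. For nonnegative arguments,
$$
\sinh x+\sinh y\le\frac{\sinh(x+y)}{\cosh\min\{x,y\}},\qquad\sinh((1+s)z)\le e^{s(1+z)}\sinh z .
$$
So every factor is at most $e^{C\gamma/a}$, and the factor of an intact circle is at most $e^{C\gamma/a}/\cosh(q\varepsilon/2)$.

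Now sum over the boundedly many groups and over the root sets, and use $q^{k(A)}\le\bar q^{\beta N/L}$. The left side of (8.1) is at most
$$
(\#\mathcal N_\gamma)^2\,\Pi(A)\exp\Big\{N\Big(\frac{CK\gamma}a-a\log\cosh\frac{q\varepsilon}2+o_L(1)\Big)\Big\}.
$$
Choosing $\gamma$ small and then $L$ large proves (8.1).

*Step 3: comparison.* Lemma 4.2(b) applies to $A$ with $p=1/(aN)$ and an integer $m=O(\log N)$ that does not depend on $A$. Hence
$$
\Pi(A)\le e^{O(\log^2N)}\,\mathbb P_N\big(q^{k(A)};k(A)\le m\big).
$$
Let $B$ be the complement of $A$. Multiply (8.1) by
$$
\mathbb P_N\big(q^{k(B)};\ \text{no bridge joins $A$ to $B$, and all clusters of $B$ are short}\big),
$$
and sum over $A$. On the left we obtain the weight of the event that $\mathcal A$ splits and contains at least $aN$ intact circles. On the right, after inserting the bound on $\Pi(A)$, a configuration is counted only for sets $A$ that are unions of at most $m$ of its clusters. There are at most $(KN+1)^m$ such sets. The event therefore has conditional $\Phi_N$-probability at most $e^{-cN+O(\log^2N)}$ given the cuts. Together with Step 1, (R1) and (R3), this completes the proof. ∎
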